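\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{f_{\rm gas}}

\begin{document}

\title[Sharp lower tail bounds at all temperatures]{Sharp bounds for the lower tail of the extreme eigenvalue of $\beta$-ensembles at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(J)$ be the probability that all $n$ eigenvalues of the $\beta$-Jacobi ensemble lie in an interval $J$. Wang and Zeng determined $\log P(J)$ up to $o(\beta n^2)$ when $\beta n\to\infty$ and the parameters have limiting ratios. We drop all asymptotic assumptions and prove that $|\log P(J)+\cI(J)|\le\log n+3\beta+3$. Here $\cI$ is a mean field free energy for $\beta\le2$, and an energy of $\lfloor\beta n/(\beta-2)\rfloor$ Fekete points for $\beta>2$. When the weight is bounded, we obtain $c_\beta n^{-1/6}e^{-\cI(J)}\le P(J)\le e^{-\cI(J)}$. For the lower tail of the largest eigenvalue, $1/6$ improves to $1/12$. Both exponents are optimal, and the bounds extend to the Laguerre and Hermite ensembles. The proof shows that the error is monotone in $J$ and evaluates its extreme values by Selberg's integral.
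\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To push the largest eigenvalue of a random matrix into the bulk, one has to move many eigenvalues at once. For the classical ensembles, the exponential cost of this event was computed by the Coulomb gas method in \cite{DM06,VMB07,RKP12}, and lower order terms were predicted in \cite{BEMN11}. Wang and Zeng \cite{WZ26} recently gave a rigorous and unified derivation of the leading order, allowing $\beta$ to vary with $n$. We replace their limit theorem by two sided inequalities that hold for all values of the parameters.

Fix an integer $n\ge2$ and real numbers $\beta>0$ and $p_1,p_2\ge n$. Put
\[
\theta=\frac\beta2,\qquad \Lambda=1+\theta(n-1),\qquad \alpha_i=\theta(p_i-n+1),\qquad w(x)=x^{\alpha_1-1}(1-x)^{\alpha_2-1}.
\]
For $J=[a,b]$ with $0\le a<b\le1$, let
\begin{equation}\label{eq:Z}
Z_J=\int_{J^n}\prod_{i<j}|x_i-x_j|^\beta\prod_{i=1}^nw(x_i)\,\dd x,\qquad P(J)=\frac{Z_J}{Z_{[0,1]}}.
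\end{equation}
Then $P(J)$ is the probability that the spectrum of the $\beta$-Jacobi ensemble lies in $J$, and $P([0,b])=\mathbb P(\lambda_{\max}\le b)$.

Write $\Sigma(\mu)=\iint\log|x-y|\,\mu(\dd x)\mu(\dd y)$. For $\gamma,\gamma\sigma\in(0,1]$, let $\Phi_{\gamma,\sigma}(J)$ be the minimum of
\[
-\frac12\Sigma(\mu)-\int\Big(\frac{1-\gamma}{2\gamma}\log x+\frac{1-\gamma\sigma}{2\gamma\sigma}\log(1-x)\Big)\mu(\dd x)
\]
over probability measures on $J$, minus its minimum over probability measures on $[0,1]$. The main result of \cite{WZ26} (Theorem 1.2 there, with the remark following it) gives $\Phi_{\gamma,\sigma}(J)$ in closed form and shows that, for fixed $J$,
\begin{equation}\label{eq:WZ}
\log P(J)=-\beta n^2\big(\Phi_{\gamma,\sigma}(J)+o(1)\big)\quad\text{if }\beta n\to\infty,\ \frac n{p_1}\to\gamma,\ \frac{p_1}{p_2}\to\sigma.
\end{equation}
It also covers $\gamma\sigma=0$ after a rescaling of $J$.

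Finer information is available in particular regimes. For fixed $\beta$ and an off-critical one-cut potential, Borot and Guionnet \cite{BG13} proved an expansion to all orders. Moderate deviations of the Hermite and Laguerre ensembles were estimated in \cite{LR10,BBBK24}. Very recently, again for fixed $\beta$, Liu and Zhang \cite{LZ26} obtained large gap asymptotics with the constant term for the Airy, Bessel and sine processes, and Xu \cite{Xu26} did so for the circular ensemble. When $\beta n$ converges, the large deviation principle of \cite{GZ19} applies to a fixed weight and has precision $o(n)$; see \cite{ABG12,TT21} for the limiting measures in that regime.

Our rate function depends on the side of $2$ on which $\beta$ lies. For $\theta<1$, define
\begin{equation}\label{eq:Fth}
F^{\rm th}_J=\inf_\rho\Big\{(1-\theta)n\int\rho\log\rho-\theta n^2\Sigma(\rho)-n\int\rho\log w\Big\},
\end{equation}
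where $\rho$ runs over bounded probability densities with compact support in $(a,b)$. For $\alpha_1,\alpha_2\ge1$ and integers $N\ge2$, define
\begin{align}
F^N_J&=\inf_{y\in(a,b)^N}\Big\{-\frac{n\Lambda}{N(N-1)}\sum_{i\ne j}\log|y_i-y_j|-\frac nN\sum_{i=1}^N\log w(y_i)\Big\},\label{eq:FN}\\
F^\infty_J&=\inf_\mu\Big\{-n\Lambda\Sigma(\mu)-n\int\log w\,\dd\mu\Big\},\label{eq:Finf}
\end{align}
where $\mu$ runs over compactly supported probability measures on $J$. Finally, set
\begin{equation}\label{eq:I}
\cI(J)=F_J-F_{[0,1]},\qquad
F_J=\begin{cases}F^{\rm th}_J,&\beta<2,\\ F^\infty_J,&\beta=2,\\ F^N_J\ \text{ with }N=\lfloor\beta n/(\beta-2)\rfloor,&\beta>2.\end{cases}
\end{equation}
Note that $\alpha_i\ge\theta$, so $\alpha_1,\alpha_2\ge1$ whenever $\beta\ge2$.

The argument rests on two observations.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item The quantities $\log Z_J$ and $-F_J$ obey the same loop equation, except for terms whose sign can be determined. As a result, $\log Z_J+F_J$ is monotone under suitable motions of $J$.
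\item At both ends of such a motion, $\log Z_J+F_J$ is given by Selberg's integral. The total error is therefore explicit, and no fluctuation has to be estimated.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $n\ge2$, $\beta>0$, $p_1,p_2\ge n$ and $J=[a,b]\subset[0,1]$ with $a<b$. Put $R(J)=e^{\cI(J)}P(J)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\beta\le2$, then
\[
\tfrac12(1\vee\theta n)^{-1/6}\le R(J)\le\min\{1/\theta,\,15n\}.
\]
\item If $\beta>2$, then
\[
\tfrac12e^{-5(\theta-1)}n^{-1/6}\le R(J)\le1.
\]
When $\beta n/(\beta-2)$ is an integer, $e^{-5(\theta-1)}$ may be replaced by $1/\theta$.
\item If $\alpha_1,\alpha_2\ge1$, then $R$ is nondecreasing with respect to inclusion. In particular, $P(J)\le e^{-\cI(J)}$.
\item If $a=0$, each bound in \textup{(i)} and \textup{(ii)} may be replaced by its square root.
\item The exponents $1/6$ and $1/12$ are optimal. If $\alpha_1,\alpha_2\ge n+1$, then
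\[
\inf_JR(J)\le C_\beta n^{-1/6},\qquad\inf_bR([0,b])\le C_\beta n^{-1/12},
\]
where $C_\beta$ depends only on $\beta$.
\end{enumerate}
\end{theorem}

In all cases $|\log P(J)+\cI(J)|\le\log n+3\beta+3$. The same method turns the closed formula of \cite{WZ26} into an estimate for finite $n$.

\begin{theorem}\label{thm:closed}
Assume in addition that $\alpha_1,\alpha_2\ge1$, and put $\gamma=\Lambda/(\theta p_1)$ and $\sigma=p_1/p_2$. Then
\[
\big|\log P(J)+2n\Lambda\,\Phi_{\gamma,\sigma}(J)\big|\le2(1\vee\beta)n.
\]
If $\beta\le2$, then $P(J)\le e^{-2n\Lambda\Phi_{\gamma,\sigma}(J)}$. If $\beta=2$, then $\gamma=n/p_1$ and
\[
\tfrac12n^{-1/6}e^{-2n^2\Phi_{\gamma,\sigma}(J)}\le P(J)\le e^{-2n^2\Phi_{\gamma,\sigma}(J)}.
\]
\end{theorem}

Since $2n\Lambda=\beta n(n-1+2/\beta)$, this is a form of \eqref{eq:WZ} that is uniform in $p_1,p_2$ and $J$, with $o(1)$ replaced by $O(1/n+1/(\beta n))$. The uniformity also gives the other classical ensembles.

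\begin{corollary}\label{cor:HL}
Let $w(x)=x^{\alpha_1-1}e^{-x}$ on $D=[0,\infty)$ with $\alpha_1\ge\theta$, or $w(x)=e^{-x^2}$ on $D=\mathbb R$. Define $P$ and $\cI$ by \eqref{eq:Z} and \eqref{eq:I}, with $D$ in place of $[0,1]$. Then Theorem \ref{thm:main}\textup{(i)--(iv)} holds for closed intervals $J\subset D$ of positive length. Conditions on absent exponents are void, and \textup{(iv)} refers to $J=D\cap(-\infty,b]$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} needs neither $\beta n\to\infty$ nor limiting ratios. The walls may approach each other, the spectral edges, or the endpoints $0$ and $1$ at any rate. If $\beta n$ stays bounded and $\alpha_1,\alpha_2\ge1$, it gives $P(J)$ up to a bounded factor.

There are three limitations. First, within their own regimes, the expansions of \cite{BG13,LZ26,Xu26} have error $o(1)$ and are more precise than our bounds. Second, our lower bound does not give the leading order of $\log P(J)$ when $\cI(J)=O(\log n)$. Third, we do not claim that the factor $e^{-5(\theta-1)}$ is optimal; it arises from rounding $N$.
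\end{remark}

\begin{remark}
Several ingredients come from earlier work. The entropy coefficient $1-\beta/2$ in \eqref{eq:Fth} goes back to Dyson \cite{Dys62}. Omitting the variance from the loop equation leaves the Riccati equation studied in \cite{CEM09}; for its relation to both high and zero temperature, see \cite{For21}. Fixing a normalization by shrinking the interval to reach a Selberg integral is an idea used in \cite{DIK08}, and for general $\beta$ in \cite{LZ26,Xu26}, which also rely on loop equations. Positive association of the ordered eigenvalues appears in \cite{BKM24} and is used in \cite{LZ26} to bound fluctuations. To our knowledge, the monotonicity in (I) is new.
\end{remark}

Section \ref{sec:gen} derives the loop equations and proves the monotonicity. Section \ref{sec:class} deduces the results stated above. The integrals needed along the way are collected in Appendix \ref{app}.

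\section{General theory}\label{sec:gen}

From now on $n$ and $\theta$ are fixed, and $\alpha_1,\alpha_2\ge\min\{1,\theta\}$ are free parameters. Whenever $F^N$ or $F^\infty$ appears, we assume $\alpha_1,\alpha_2\ge1$. We write $\tau=1-\theta$.

\subsection{Preliminaries on loop equations}

We treat three \emph{systems} together. Each has a function $\Psi_J$, a number $\eta$ and, when $0<a<b<1$, a measure $M$ of mass $n$ on $J$.
\begin{itemize}
\item The \emph{gas} has $\Psi_J=\log Z_J$, $\eta=\theta-1$ and $M=\sum_i\delta_{x_i}$, where $x$ is random with density proportional to the integrand of $Z_J$.
\item The \emph{thermal system}, for $\theta<1$, has $\Psi_J=-F^{\rm th}_J$, $\eta=\theta-1$ and $M=n\rho\,\dd x$, where $\rho$ is a minimizer in \eqref{eq:Fth}.
\item The \emph{$N$-point system}, for finite $N$, has $\Psi_J=-F^N_J$, $\eta=\Lambda/(N-1)$ and $M=\frac nN\sum_i\delta_{y_i}$, where $y\in J^N$ is a minimizer in \eqref{eq:FN}.
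\end{itemize}
The minimizers are taken among all densities on $J$ and all points of $J^N$, respectively. They exist by compactness and lower semicontinuity. These larger classes give the same infima. For \eqref{eq:FN} this follows from continuity. For \eqref{eq:Fth}, restrict $\rho$ to $\{\rho\le k\}\cap[a+1/k,b-1/k]$, normalize, and let $k\to\infty$.

Lemma \ref{le:selberg} shows that $\Psi_{[0,1]}$ is finite. The definitions give the following properties for all three systems.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\Psi_J$ is nondecreasing in $J$, and $\Psi_{J_k}\to\Psi_J$ if $J_k\subset J$ and the endpoints of $J_k$ tend to those of $J$.
\item\label{P2} Replacing $w$ by $we^\phi$ adds to $\Psi_J$ a number between $n\inf_J\phi$ and $n\sup_J\phi$.
\item\label{P3} Transporting $J$ and $w$ by an affine map of ratio $L$ adds $n\Lambda\log|L|$ to $\Psi_J$.
\end{enumerate}
By \ref{P2} and \ref{P3}, $\Psi_J$ is locally Lipschitz on $\{0<a<b<1\}$, hence differentiable almost everywhere. At a point of differentiability, put
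\[
h_a=-a(1-a)\partial_a\Psi_J\ge0,\qquad h_b=b(1-b)\partial_b\Psi_J\ge0.
\]
For $z\in\mathbb C\setminus J$, let
\[
G(z)=\int\frac{M(\dd x)}{z-x},\qquad W(z)=\E G(z),\qquad \cV(z)=\E\big[(G(z)-W(z))^2\big].
\]
Thus $W$ is the Stieltjes transform of $m=\E M$, and $\cV=0$ except for the gas. We also write
\[
\ell(z)=(\alpha_1-1)(1-z)-(\alpha_2-1)z,\qquad\text{so that}\quad \frac{w'(z)}{w(z)}=\frac{\ell(z)}{z(1-z)}.
\]

\begin{lemma}\label{le:loop}
For each system, at every point $(a,b)$ of differentiability and for all $z\notin J$,
\begin{equation}\label{eq:loop}
z(1-z)\Big\{\frac{\Lambda+\eta}n(W^2+\cV)+\eta W'\Big\}+\ell W+n(\Lambda+\alpha_1+\alpha_2-2)=\frac{h_b}{z-b}-\frac{h_a}{z-a}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be real and smooth on $J$. Write $\xi[x,y]=(\xi(x)-\xi(y))/(x-y)$, with $\xi[x,x]=\xi'(x)$. For small $\varepsilon$ of either sign, $x\mapsto x+\varepsilon\xi(x)$ is a diffeomorphism of $J$ onto an interval $J_\varepsilon$. Use it to change variables in $Z_{J_\varepsilon}$, or to transport the minimizer. In each case,
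\[
\Psi_{J_\varepsilon}\ge\Psi_J+\varepsilon\mathcal D(\xi)+O(\varepsilon^2),
\]
where
\[
\mathcal D(\xi)=\E\Big\{\frac{\Lambda+\eta}n\iint\xi[x,y]\,M(\dd x)M(\dd y)-\eta\int\xi'\,\dd M+\int\xi\frac{w'}w\,\dd M\Big\}.
\]
Here we used that $\Lambda+\eta=\theta n$ for the first two systems, and $\Lambda+\eta=N\eta$ for the third. Since $\varepsilon$ takes both signs,
\[
\mathcal D(\xi)=\xi(a)\partial_a\Psi_J+\xi(b)\partial_b\Psi_J.
\]
By linearity this holds for complex $\xi$. Take $\xi(x)=x(1-x)/(z-x)$, for which
\[
\xi[x,y]=\frac{z(1-z)}{(z-x)(z-y)}+1,\qquad \xi(x)\frac{w'(x)}{w(x)}=\frac{\ell(z)}{z-x}+\alpha_1+\alpha_2-2.
\]
Substitution gives \eqref{eq:loop}.
\end{proof}

\subsection{Monotonicity of the remainder}

We compare a first system with a second one, whose quantities carry a star. The pairs we consider are
\begin{enumerate}[label=(\alph*)]
\item the gas and the thermal system, when $\theta<1$;
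\item the gas and the $N$-point system, when $\Lambda/(N-1)\ge\theta-1$;
\item the $N'$-point and the $N$-point systems, when $N'>N$.
\end{enumerate}
The \emph{remainder} of a pair is
\[
\Theta_J=\Theta_J(\alpha_1,\alpha_2)=\Psi_J-\Psi^*_J.
\]
We write $\Theta(\alpha_1,\alpha_2)$ for its value at $J=[0,1]$.

\begin{proposition}\label{pr:mono}
The following statements hold for each of the pairs \textup{(a)--(c)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha_1,\alpha_2\ge1$, then $\Theta_J$ is nondecreasing in $J$.
\item For every $J$,
\[
\Theta(\alpha_1\wedge1,\alpha_2\wedge1)\le\Theta_J\le\Theta(\alpha_1\vee1,\alpha_2\vee1).
\]
Moreover, $\Theta_J\to\Theta(1,1)$ as $J$ shrinks to a point of $(0,1)$.
\item $\Theta_{[0,b]}$ lies between $\Theta(\alpha_1,1)$ and $\Theta(\alpha_1,\alpha_2)$, and tends to the former as $b\to0$.
\end{enumerate}
\end{proposition}

The proposition follows from a sign condition on $\delta_a=h_a-h_a^*$ and $\delta_b=h_b-h_b^*$.

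\begin{lemma}\label{le:sign}
Suppose that $\alpha_1,\alpha_2\notin\{\theta,1\}$, and that $\Psi_J$ and $\Psi^*_J$ are differentiable at $(a,b)$. Then there are $k_a,k_b\in[0,1)$ such that
\[
(\alpha_2-1)(\delta_b-k_b\delta_a)\ge0,\qquad(\alpha_1-1)(\delta_a-k_a\delta_b)\ge0.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:mono}]
In the coordinates $u=\log\frac a{1-a}$ and $v=\log\frac b{1-b}$, we have $\partial_u\Theta_J=-\delta_a$ and $\partial_v\Theta_J=\delta_b$ almost everywhere. Put $e_b=\delta_b-k_b\delta_a$, $e_a=\delta_a-k_a\delta_b$ and $k=1-k_ak_b>0$. Then
\[
k\delta_b=e_b+k_be_a,\qquad k\delta_a=e_a+k_ae_b,\qquad k(\delta_b-\delta_a)=(1-k_a)e_b-(1-k_b)e_a.
\]
A locally Lipschitz function is nondecreasing in a given direction if its derivative in that direction is nonnegative almost everywhere. Hence Lemma \ref{le:sign} yields:
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} if $\alpha_1,\alpha_2\ge1$, then $\Theta_J$ is nondecreasing in $J$;
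\item\label{M2} if $\alpha_1,\alpha_2\le1$, then $\Theta_J$ is nonincreasing in $J$;
\item\label{M3} if $\alpha_1\le1\le\alpha_2$, then $\Theta_J$ is nondecreasing along $s\mapsto(u+s,v+s)$;
\item\label{M4} if $\alpha_2\le1\le\alpha_1$, then $\Theta_J$ is nonincreasing along $s\mapsto(u+s,v+s)$.
\end{enumerate}
The values $\alpha_i\in\{\theta,1\}$ are included by continuity, using \ref{P2} on $J\subset(0,1)$. By \ref{P1}, \ref{M1} and \ref{M2} extend to intervals containing $0$ or $1$. This proves (i).

By \ref{P3}, $\Theta_J(1,1)=\Theta(1,1)$ for every $J$. By \ref{P2}, $|\Theta_J-\Theta_J(1,1)|$ is at most $n$ times the oscillation of $\log w$ on $J$. This gives the limit in (ii), and hence the inequalities in (ii) in the cases \ref{M1} and \ref{M2}.

In the case \ref{M3}, take $J\subset(0,1)$ and let $J_s$ be its translate by $s$ in the coordinates $(u,v)$. As $s\to-\infty$, the factor $(1-x)^{\alpha_2-1}$ tends to $1$ uniformly on $J_s$. Thus \ref{P2} and \ref{M2} give
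\[
\Theta_J\ge\Theta_{J_s}=\Theta_{J_s}(\alpha_1,1)+o(1)\ge\Theta(\alpha_1,1)+o(1).
\]
As $s\to+\infty$, \ref{P2} and \ref{M1} give in the same way
\[
\Theta_J\le\Theta_{J_s}=\Theta_{J_s}(1,\alpha_2)+o(1)\le\Theta(1,\alpha_2)+o(1).
\]
The case \ref{M4} is symmetric, and \ref{P1} extends these bounds to all $J$. This proves (ii).

Finally, let $u\to-\infty$ in \ref{M1}--\ref{M4}. By \ref{P1}, the function $b\mapsto\Theta_{[0,b]}$ is monotone in all four cases, and it tends to $\Theta(\alpha_1,\alpha_2)$ as $b\to1$. Scaling gives $\Theta_{[0,b]}(\alpha_1,1)=\Theta(\alpha_1,1)$. By \ref{P2}, this is the limit of $\Theta_{[0,b]}$ as $b\to0$, which proves (iii).
\end{proof}

The reflection $x\mapsto1-x$ exchanges $\alpha_1$ with $\alpha_2$ and $\delta_a$ with $\delta_b$. It therefore suffices to prove the first inequality of Lemma \ref{le:sign}. Put $D=W-W_*$. For the pairs (b) and (c) we argue on the real axis.

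\begin{proof}[Proof of Lemma \ref{le:sign} for the pairs \textup{(b)} and \textup{(c)}]
Here $\alpha_2>1$, $\eta_*>0$ and $\eta\le\eta_*$. If $m_*$ has no atom at $b$, then $\Psi^*_J$ does not change when $b$ decreases slightly. In that case $h_b^*=0$, so $\delta_b=h_b\ge0$ and we take $k_b=0$.

Suppose now that $m_*$ has an atom at $b$. For $z\in(b,1)$ we have $\cV\ge0$, and $-W'\ge W^2/n$ by the Cauchy--Schwarz inequality. Hence
\[
\frac{\Lambda+\eta}n(W^2+\cV)+\eta W'\ge\frac{\Lambda+\eta_*}nW^2+\eta_*W'.
\]
Subtracting the two equations \eqref{eq:loop}, we obtain
\begin{equation}\label{eq:real}
z(1-z)\Big\{\frac{\Lambda+\eta_*}n(W+W_*)D+\eta_*D'\Big\}+\ell D\le\frac{\delta_b}{z-b}-\frac{\delta_a}{z-a}.
\end{equation}
The left side equals $\eta_*z(1-z)(\Omega D)'/\Omega$, where
\[
\Omega(z)=w(z)^{1/\eta_*}\exp\Big\{\frac{\Lambda+\eta_*}{n\eta_*}\int\log(z-x)\,(m+m_*)(\dd x)\Big\}>0.
\]
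As $z\downarrow b$, we have $(z-b)D(z)\to m(\{b\})-n/N$. This limit is negative, since $m(\{b\})$ is $0$ or $n/N'$. So $\Omega D<0$ near $b$. On the other hand, $\Omega D\to0$ as $z\uparrow1$, because $\alpha_2>1$. By the mean value theorem, $(\Omega D)'(z)>0$ for some $z\in(b,1)$. At that point \eqref{eq:real} gives $\delta_b>k_b\delta_a$ with $k_b=(z-b)/(z-a)$.
\end{proof}

For the pair (a) the coefficient of $D'$ has the opposite sign, and we integrate along a vertical line instead. The variance is not positive there, but it is a positive mixture of functions whose integrals have a known sign.

\begin{proof}[Proof of Lemma \ref{le:sign} for the pair \textup{(a)}]
Order the particles of the gas. Their density is a product of functions of one variable and of factors $(x_j-x_i)_+^\beta$, $i<j$. These factors are log-supermodular, because
\[
(y-x)(y'-x')-(y'-x)(y-x')=(x'-x)(y'-y).
\]
Under a log-supermodular density, bounded coordinatewise nondecreasing functions are nonnegatively correlated; this is the FKG inequality in the form of \cite{KR80}. The counting functions $\mathcal N(x)=\#\{i:x_i>x\}$ are of this type, so $C(x,y)=\operatorname{Cov}(\mathcal N(x),\mathcal N(y))\ge0$. Since $G(z)=n/(z-a)+\int_a^b\mathcal N(x)(z-x)^{-2}\dd x$, we get
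\begin{equation}\label{eq:var}
z\cV(z)=\iint_{J^2}\Big(\frac1{z-x}+\frac x{(z-x)^2}\Big)\frac{C(x,y)}{(z-y)^2}\,\dd x\,\dd y.
\end{equation}

Let $A_i=(\alpha_i-\theta)/\tau>0$. On the strip $b<\Re z<1$ define, with principal branches,
\[
\omega(z)=z^{-A_1}(1-z)^{-A_2}\exp\Big\{-\frac\theta\tau\int\log(z-x)\,(m+m_*)(\dd x)\Big\},\qquad\Omega=z(1-z)\omega.
\]
Then $-\tau\Omega'/\Omega=\theta(W+W_*)+\ell/(z(1-z))$. Subtracting the two equations \eqref{eq:loop} and multiplying by $\omega$ gives
\begin{equation}\label{eq:cplx}
-\tau(\Omega D)'+\theta\Omega\cV=\delta_b\frac\omega{z-b}-\delta_a\frac\omega{z-a}.
\end{equation}
Fix $r\in(b,1)$, and write $\langle\phi\rangle=\frac1{2\pi}\int_{\mathbb R}\phi(r+\ii t)\,\dd t$. On this line, $\omega=O(|z|^{-s_0})$ with $s_0=A_1+A_2+2\theta n/\tau>0$. Also $D=O(|z|^{-2})$, since $m$ and $m_*$ have the same mass, and $\cV=O(|z|^{-4})$. Thus all terms in \eqref{eq:cplx} are integrable and $\Omega D$ vanishes at infinity. It follows that
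\begin{equation}\label{eq:pair}
\theta\langle\Omega\cV\rangle=\delta_b\Big\langle\frac\omega{z-b}\Big\rangle-\delta_a\Big\langle\frac\omega{z-a}\Big\rangle.
\end{equation}

Lemma \ref{le:cauchy} with $q=A_2$ shows that
\[
\Big\langle\frac\omega{z-a}\Big\rangle>0,\qquad\Big\langle\frac\omega{z-b}\Big\rangle-\Big\langle\frac\omega{z-a}\Big\rangle=(b-a)\Big\langle\frac\omega{(z-a)(z-b)}\Big\rangle>0.
\]
So the ratio $k_b=\langle\omega/(z-a)\rangle/\langle\omega/(z-b)\rangle$ lies in $(0,1)$. By \eqref{eq:var}, $\Omega\cV=(1-z)\omega\cdot z\cV$ is a nonnegative mixture of integrands of Lemma \ref{le:cauchy}, with
\[
q=A_2-1=\frac{\alpha_2-1}\tau>-1,\qquad s+q\ge s_0+2.
\]
Therefore $(\alpha_2-1)\langle\Omega\cV\rangle\ge0$, and \eqref{eq:pair} completes the proof.
\end{proof}

\section{Confinement probabilities of classical \texorpdfstring{$\beta$}{beta}-ensembles}\label{sec:class}

By Proposition \ref{pr:mono}, it remains to estimate differences of the numbers $\Theta(\alpha_1,\alpha_2)$. For $t>0$, define
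\begin{equation}\label{eq:f}
\fg(t)=\frac t{e^t-1}\,\frac{1-e^{-\theta nt}}{1-e^{-\theta t}},\qquad f_\eta(t)=\frac{n\eta}{\Lambda+\eta}\,\frac{1-e^{-(\Lambda+\eta)t}}{1-e^{-\eta t}},
\end{equation}
with $f_0$ given by continuity. We attach the function $f=\fg$ to the gas, and $f=f_\eta$ to each of the other systems.

\subsection{The Jacobi ensemble}

Lemma \ref{le:bounds} shows that $f^*\ge f$ for each pair. Integrating Lemma \ref{le:selberg} in $\alpha_1$ gives
\begin{equation}\label{eq:incr}
\Theta(\alpha_1,\alpha_2)-\Theta(1,\alpha_2)=\int_0^\infty\big(1-e^{-(\alpha_1-1)t}\big)\big(1-e^{-(\alpha_2-1+\Lambda)t}\big)\big(f^*(t)-f(t)\big)\frac{\dd t}{t^2}.
\end{equation}
The second factor lies in $[0,1]$. Put
\[
U=\int_0^\infty(f^*-f)\frac{\dd t}{t^2},\qquad U'=\int_0^\infty(e^{\tau t}-1)(f^*-f)\frac{\dd t}{t^2}
\]
for the pair (a). For the other pairs, define $U$ in the same way and put $U'=0$. Then \eqref{eq:incr} lies in $[0,U]$ if $\alpha_1\ge1$, and in $[-U',0]$ if $\alpha_1\le1$. Since $\Theta$ is symmetric in its arguments, Proposition \ref{pr:mono} yields
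\begin{equation}\label{eq:key}
-2U\le\Theta_J-\Theta_{[0,1]}\le2U',\qquad-U\le\Theta_{[0,b]}-\Theta_{[0,1]}\le U'.
\end{equation}

Write $\cI^N(J)=F^N_J-F^N_{[0,1]}$ for $2\le N\le\infty$, and $\eta_N=\Lambda/(N-1)$ for finite $N$. The weighted Fekete--Szeg\H{o} theorem \cite[Theorem III.1.3]{ST97}, applied to the weight $w^{1/(2\Lambda)}$ on $J$, states that $F^N_J\to F^\infty_J$ as $N\to\infty$. Apply \eqref{eq:key} to the pair (c), bound $U$ by Lemma \ref{le:bounds}(i), and let $N'\to\infty$. This gives
\begin{equation}\label{eq:Ninf}
0\le\cI^\infty(J)-\cI^N(J)\le2n\eta_N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\beta<2$, use the pair (a). Then $\log R(J)=\Theta_J-\Theta_{[0,1]}$. Parts (i) and (iv) follow from \eqref{eq:key} and Lemma \ref{le:bounds}(ii),(iii), and part (iii) is Proposition \ref{pr:mono}(i).

For $\beta>2$, let $\bar N=\theta n/(\theta-1)$ and $N=\lfloor\bar N\rfloor\ge n$. Since $\Lambda/(\bar N-1)=\theta-1$,
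\begin{equation}\label{eq:round}
0\le\eta_N-(\theta-1)=(\theta-1)\frac{\bar N-N}{N-1}\le\frac{\theta-1}{n-1}.
\end{equation}
So the pair (b) is available, and again $\log R(J)=\Theta_J-\Theta_{[0,1]}$. By Lemma \ref{le:bounds}(i),(ii),
\[
2U\le\log2+\tfrac16\log n+\log\theta+2n\big(\eta_N-(\theta-1)\big).
\]
The last term vanishes when $\bar N$ is an integer, and is always at most $4(\theta-1)$. As $\log\theta\le\theta-1$, parts (ii)--(iv) follow from \eqref{eq:key} and Proposition \ref{pr:mono}(i).

For $\beta=2$, the pair (b) is available for every $N$, with $2U\le\log2+\frac16\log n+2n\eta_N$. Letting $N\to\infty$ and using \eqref{eq:Ninf} proves (i), (iii) and (iv).

It remains to prove (v). We use the same pairs. For $\beta=2$ we fix $N$ with $2n\eta_N\le1$, which changes $\log R$ by at most $1$ in view of \eqref{eq:Ninf}. In every case $f^*\ge f_{\theta-1}$. If $\alpha_1\ge n+1$ and $\alpha_2\ge1$, Lemma \ref{le:bounds}(ii) shows that \eqref{eq:incr} is at least
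\[
\int_{1/n}^1(1-e^{-nt})(1-e^{-\Lambda t})(1-e^{-\theta nt})\chi(t)\frac{\dd t}t\ge\frac1{12}\log n-C_\beta'.
\]
Here we used $\Lambda\ge(1\wedge\theta)n$ and $\chi(t)=\frac1{12}+O_\beta(t)$. By symmetry, if $\alpha_1,\alpha_2\ge n+1$, then
\[
\Theta(\alpha_1,\alpha_2)-\Theta(\alpha_1,1)\ge\tfrac1{12}\log n-C_\beta',\qquad\Theta(\alpha_1,\alpha_2)-\Theta(1,1)\ge\tfrac16\log n-2C_\beta'.
\]
The limits in Proposition \ref{pr:mono}(ii),(iii) now give (v).
\end{proof}

\begin{remark}
The hypothesis in Theorem \ref{thm:main}(iii) cannot be omitted. Let $\beta<2$ and $p_1=p_2=n$. As $J$ shrinks to a point of $(0,1)$, $\log R(J)$ tends to $\Theta(1,1)-\Theta(\theta,\theta)$. By \eqref{eq:incr} and \eqref{eq:Uprime}, this converges to $\log(1/\theta)$ as $n\to\infty$. So the bound $1/\theta$ in (i) is optimal as well.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
We have $(1-\gamma)/\gamma=(\alpha_1-1)/\Lambda$ and $(1-\gamma\sigma)/(\gamma\sigma)=(\alpha_2-1)/\Lambda$. Hence $2n\Lambda\Phi_{\gamma,\sigma}=\cI^\infty$, and the statement for $\beta=2$ follows from Theorem \ref{thm:main}(i).

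If $\theta\le1$, the pair (b) is available for every $N$, and $U\le n+n\eta_N$ by Lemma \ref{le:bounds}(i),(iv). Letting $N\to\infty$ in \eqref{eq:key} gives $-2n\le\log P(J)+\cI^\infty(J)\le0$.

If $\theta>1$, take $N$ as in \eqref{eq:I}. Then $\eta_N\le2(\theta-1)$ by \eqref{eq:round}. Theorem \ref{thm:main}(ii) and \eqref{eq:Ninf} give
\[
-\log2-\tfrac16\log n-5(\theta-1)\le\log P(J)+\cI^\infty(J)\le4n(\theta-1).
\]
Both bounds are at most $4\theta n=2\beta n$ in absolute value.
\end{proof}

\subsection{The Hermite and Laguerre ensembles}

\begin{proof}[Proof of Corollary \ref{cor:HL}]
Let $w_k(x)=x^{\alpha_1-1}(1-x/k)^k$ on $D_k=[0,k]$ in the Laguerre case. Let $w_k(x)=(1-x^2/k)^k$ on $D_k=[-\sqrt k,\sqrt k]$ in the Hermite case. Up to a constant factor and an affine map, $w_k$ is a Jacobi weight. These operations preserve $P$ and $\cI$, so Theorem \ref{thm:main} applies to $w_k$ and $J\cap D_k$ for large $k$.

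We have $w_k\le w$, and $w_k/w\to1$ locally uniformly. Hence the integrals $Z_{J\cap D_k}$ formed with $w_k$ converge to $Z_J$. All competitors in \eqref{eq:Fth}--\eqref{eq:Finf} have compact support, so the corresponding infima converge to $F_J$. The limit $F_D$ is finite, as one sees by applying the bounds on $R$ to one compact interval in the interior of $D$. Thus the inequalities pass to the limit.
\end{proof}

\appendix
\section{Evaluation of some integrals}\label{app}

\begin{lemma}\label{le:cauchy}
Let $0<b<r<1$, and let $\nu$ be a positive measure on $[0,b]$ of finite mass $s>0$. If $q>-1$ and $s+q>1$, then
\[
\frac1{2\pi}\int_{\mathbb R}(1-z)^{-q}\exp\Big\{-\int\log(z-x)\,\nu(\dd x)\Big\}\dd t,\qquad z=r+\ii t,
\]
is real and has the same sign as $q$.
\end{lemma}

\begin{proof}
If $\nu=s\delta_x$, Cauchy's beta integral \cite[Eq.~5.12.8]{DLMF} gives the value
\[
\frac{\Gamma(s+q-1)}{\Gamma(s)\Gamma(q)}\,\kappa,\qquad\kappa=(1-x)^{1-s-q}\ge1.
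\]
If $\nu=\sum_js_j\delta_{x_j}$ is finitely supported, use the identity
\[
\prod_j(z-x_j)^{-s_j}=\E\Big(z-\sum_j\pi_jx_j\Big)^{-s},
\]
where $(\pi_j)$ has the Dirichlet distribution with parameters $(s_j)$. The integral then has the same form, again with some $\kappa\ge1$. This persists for general $\nu$ by weak approximation and dominated convergence. Finally, $1/\Gamma(q)$ has the sign of $q$ when $q>-1$.
\end{proof}

\begin{lemma}\label{le:selberg}
For each system, $\Psi_{[0,1]}$ is a finite, continuous and symmetric function of $(\alpha_1,\alpha_2)$. In the interior of the parameter range,
\begin{equation}\label{eq:der}
\partial_{\alpha_1}\Psi_{[0,1]}=-\int_0^\infty e^{-(\alpha_1-1)t}\big(1-e^{-(\alpha_2-1+\Lambda)t}\big)f(t)\frac{\dd t}t,
\end{equation}
where $f$ is the function attached to the system after \eqref{eq:f}.
\end{lemma}

\begin{proof}
Selberg's formula \cite[Section 2.5]{AGZ10} states that, for $A_1,A_2,\kappa>0$,
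\begin{align*}
S_k(A_1,A_2,\kappa)&:=\int_{[0,1]^k}\prod_{i<j}|x_i-x_j|^{2\kappa}\prod_{i}x_i^{A_1-1}(1-x_i)^{A_2-1}\dd x\\
&=\prod_{j=0}^{k-1}\frac{\Gamma(A_1+j\kappa)\Gamma(A_2+j\kappa)\Gamma(1+(j+1)\kappa)}{\Gamma(A_1+A_2+(k+j-1)\kappa)\Gamma(1+\kappa)}.
\end{align*}
The digamma function $\psi$ satisfies
\begin{equation}\label{eq:psi}
\psi(y)-\psi(x)=\int_0^\infty\frac{e^{-xt}-e^{-yt}}{1-e^{-t}}\dd t,\qquad x,y>0.
\end{equation}
For the gas, $Z_{[0,1]}=S_n(\alpha_1,\alpha_2,\theta)$, and \eqref{eq:der} follows from \eqref{eq:psi} by summing over $j$.

For the $N$-point system, put $B_i=(\alpha_i-1)/\eta$ and $\phi(x)=x\log x$, with $\phi(0)=0$. Since $L^\kappa$ norms converge to the supremum norm, Stirling's formula gives
\begin{align*}
\Psi_{[0,1]}&=\frac{n\eta}N\lim_{\kappa\to\infty}\frac1\kappa\log S_N(\kappa B_1+1,\kappa B_2+1,\kappa)\\
&=\frac{n\eta}N\sum_{j=0}^{N-1}\big[\phi(B_1+j)+\phi(B_2+j)+\phi(j+1)-\phi(B_1+B_2+N+j-1)\big].
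\end{align*}
This is the classical Stieltjes formula. Differentiating, we find
\[
\partial_{\alpha_1}\Psi_{[0,1]}=-\frac nN\sum_{j=0}^{N-1}\log\frac{\alpha_1+\alpha_2-2+\Lambda+j\eta}{\alpha_1-1+j\eta}.
\]
Now \eqref{eq:der} follows from $\log(y/x)=\int_0^\infty(e^{-xt}-e^{-yt})\,\dd t/t$ and $\frac nN\sum_je^{-j\eta t}=f_\eta(t)$.

For the thermal system, put $c=\theta n/\tau$ and $A_i=(\alpha_i-\theta)/\tau$, and first assume $A_1,A_2>0$. Then $\tilde w=w^{1/\tau}=x^{A_1-1}(1-x)^{A_2-1}$ is integrable, and
\[
\Psi_{[0,1]}=-\tau n\mathcal G,\qquad\mathcal G=\inf_\rho\Big\{\int\rho\log\frac\rho{\tilde w}-c\Sigma(\rho)\Big\}.
\]
By truncation, the infimum may be taken over all probability densities on $[0,1]$. We recall the proof of the standard mean field limit (see \cite{GZ19})
\[
\frac1k\log S_k(A_1,A_2,c/k)\to-\mathcal G.
\]
The lower bound is Jensen's inequality under $\rho^{\otimes k}$. For the upper bound, replace $\log|x-y|$ by $\max\{\log|x-y|,-T\}$, and apply Sanov's theorem and Varadhan's lemma. As $T\to\infty$, the truncated infima increase to $\mathcal G$, because they are the minima of an increasing family of lower semicontinuous functions on the compact space of probability measures on $[0,1]$.

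Selberg's product now becomes a Riemann sum, and we obtain
\[
\Psi_{[0,1]}=\frac{\tau^2}\theta\int_0^c\log\frac{\Gamma(A_1+s)\Gamma(A_2+s)\Gamma(1+s)}{\Gamma(A_1+A_2+c+s)}\,\dd s.
\]
This remains valid if $A_1$ or $A_2$ is zero. Indeed, each competitor in \eqref{eq:Fth} has a value that is continuous and increasing in $\alpha_i$, so the limit $\alpha_i\downarrow\theta$ commutes with the infimum. By \eqref{eq:psi},
\[
\partial_{\alpha_1}\Psi_{[0,1]}=-\frac\tau\theta\int_0^\infty\frac{e^{-A_1u}\big(1-e^{-(A_2+c)u}\big)(1-e^{-cu})}{1-e^{-u}}\,\frac{\dd u}u.
\]
Since $\tau(A_2+c)=\alpha_2-1+\Lambda$, the substitution $u=\tau t$ gives \eqref{eq:der}.
\end{proof}

The last lemma involves Binet's function
\[
g(t)=\frac1{e^t-1}-\frac1t+\frac12=\sum_{k\ge1}\frac{2t}{t^2+4\pi^2k^2}.
\]
Since $g'(t)=t^{-2}-(2\sinh(t/2))^{-2}>0$, it increases from $0$ to $1/2$. Moreover, $g(t)/t$ decreases from $1/12$, and $\frac12-g(t)\le1/t$. Put
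\[
\chi(t)=\frac{g(\theta t)-g(t)}{1-e^{-(\theta-1)t}}\quad(\theta\ne1),\qquad\chi(t)=g'(t)\quad(\theta=1).
\]
Then $\chi>0$, and $\chi(t)=\frac1{12}+O_\beta(t)$ as $t\to0$.

\begin{lemma}\label{le:bounds}
The functions in \eqref{eq:f} have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0\le\eta'\le\eta$, then $f_{\eta'}\le f_\eta$ and $\int_0^\infty(f_\eta-f_{\eta'})t^{-2}\dd t\le n(\eta-\eta')$.
\item We have $f_{\theta-1}(t)-\fg(t)=t(1-e^{-\theta nt})\chi(t)$, and
\[
2\int_0^\infty(f_{\theta-1}-\fg)\frac{\dd t}{t^2}\le\log2+\begin{cases}\frac16\log(1\vee\theta n),&\theta\le1,\\ \frac16\log n+\log\theta,&\theta>1.\end{cases}
\]
\item If $\theta<1$, then $2\int_0^\infty(e^{\tau t}-1)(f_{\theta-1}-\fg)t^{-2}\dd t\le\log\min\{1/\theta,15n\}$.
\item If $\theta\le1$, then $\fg\le f_0$ and $\int_0^\infty(f_0-\fg)t^{-2}\dd t\le n$.
\end{enumerate}
\end{lemma}

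\begin{proof}
We use two elementary integrals. For $u,v>0$,
\begin{align}
\int_0^\infty\big(g(ut)-g(vt)\big)\frac{\dd t}t&=\frac12\log\frac uv,\label{eq:frul}\\
\int_0^\infty(1\wedge ut)\Big(1\wedge\frac vt\Big)\frac{\dd t}t&=2+\log(uv)\qquad(uv\ge1).\label{eq:min}
\end{align}
Let $K(\lambda)=\int_0^\infty(1-e^{-\lambda t})g(t)t^{-2}\dd t$. We have $g(t)/t\le\frac1{12}(1\wedge\frac6t)$ and $2+\log6<6\log2$. Hence \eqref{eq:min} gives
\begin{equation}\label{eq:K}
2K(\lambda)\le\log2+\tfrac16\log(1\vee\lambda).
\end{equation}
Also let $\tilde g(u)=\int_0^ug$, so that $(1-e^{-u})/u=e^{\tilde g(u)-u/2}$. For $\eta\ge0$ this yields
\begin{equation}\label{eq:exp}
f_\eta=ne^{-\Lambda t/2+\tilde g((\Lambda+\eta)t)-\tilde g(\eta t)},\qquad\fg=ne^{-\Lambda t/2+\tilde g(\theta nt)-\tilde g(\theta t)-\tilde g(t)}.
\end{equation}

(i) By \eqref{eq:exp}, $\partial_\eta f_\eta=t\,[g((\Lambda+\eta)t)-g(\eta t)]f_\eta\ge0$. For $\eta>0$, put $t_0=1/(\Lambda+\eta)$ and $L=(\Lambda+\eta)/\eta$. We have $f_\eta\le n$. We also have $f_\eta\le n/L+nt_0/t$, because $(1-e^{-x})^{-1}\le1+1/x$. Use the first bound on $(0,t_0)$ and the second on $(t_0,\infty)$. With \eqref{eq:frul}, this gives
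\[
\int_0^\infty\partial_\eta f_\eta\frac{\dd t}{t^2}\le\frac n{12}+\frac{n\log L}{2L}+\frac n2\le n.
\]
Integration in $\eta$ proves (i).

(ii) For $\theta\ne1$, the identity follows from
\[
\frac{1-e^{-(\theta-1)t}}{(e^t-1)(1-e^{-\theta t})}=\frac1{e^t-1}-\frac1{e^{\theta t}-1},
\]
and for $\theta=1$ it follows by continuity. The integral therefore equals $\int_0^\infty(1-e^{-\theta nt})\chi(t)\,\dd t/t$.

If $\theta<1$, then $g(\theta t)\ge\theta g(t)$ and $e^{\tau t}-1\ge\tau t$, so $\chi(t)\le g(t)/t$. This bound also holds for $\theta=1$. The integral is then at most $K(\theta n)$. If $\theta>1$, then $g(t)\ge g(\theta t)/\theta$, and so
\[
\chi(t)\le\big(g(\theta t)-g(t)\big)\Big(1+\frac1{(\theta-1)t}\Big)\le g(\theta t)-g(t)+\frac{g(\theta t)}{\theta t}.
\]
By \eqref{eq:frul}, the integral is at most $\frac12\log\theta+K(n)$. In both cases \eqref{eq:K} finishes the proof.

(iii) By (ii), the integral equals
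\begin{equation}\label{eq:Uprime}
\int_0^\infty(1-e^{-\theta nt})\big(g(t)-g(\theta t)\big)\frac{\dd t}t.
\end{equation}
This is at most $\frac12\log(1/\theta)$ by \eqref{eq:frul}. Since $g(t)-g(\theta t)\le\frac12(1\wedge\frac2{\theta t})$, it is also at most $\frac12(2+\log2n)$ by \eqref{eq:min}. Finally, $2e^2<15$.

(iv) Here $\Lambda-\theta n=\tau\ge0$ and $\Lambda\ge1$. By \eqref{eq:exp},
\[
0\le\log\frac{f_0}{\fg}=\tilde g(\Lambda t)-\tilde g(\theta nt)+\tilde g(\theta t)+\tilde g(t)\le2t\,g(\Lambda t).
\]
Thus $0\le f_0-\fg\le2t\,g(\Lambda t)f_0$, where $f_0=n(1-e^{-\Lambda t})/(\Lambda t)$. The integral is therefore at most $2nK(1)\le n$.
\end{proof}

\end{document}
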